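\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\mt}{\emptyset}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
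\newcommand{\JF}{\J_{\mathrm{c}}^{\mathrm{F}}}
\newcommand{\Isc}{\I_{\mathrm{sc}}}
\newcommand{\Isce}{\I_{\mathrm{sc},e}}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\nor}[1]{\Vert #1\Vert}

\begin{document}

\title[Co-universality for product systems]{Co-universality for product systems:
an approach using restrictions of Fock operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L08, 47L55, 46L05}
\thanks{{\it Key words and phrases:} Product systems, Fock space, strong covariance, C*-envelope.}

\begin{abstract}
We give a short proof of a theorem of Kakariadis on product systems over submonoids of discrete groups.
It states that the equivariant injective covariant representations have a terminal object, which is both the reduced strong covariance algebra and the C*-envelope of the cosystem on the Fock tensor algebra.
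We restrict Fock operators of all degrees to a decreasing family of submodules introduced by Sehnem.
The norms of the restrictions converge to a C*-seminorm, and a single Bessel inequality gives both co-universal properties of the corresponding quotient.
No earlier theorem on strong covariance is assumed.
The method also yields Sehnem's theorem on the ordinary C*-envelope, with a spatial description of the \v{S}ilov ideal that is valid for every group.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
\textbf{Framework.}
The norm of the symbol of an operator in the Toeplitz algebra can be read off from $\ell^2(\bZ_+)$.
One restricts the operator to the tails $\ell^2(\{n, n+1, \dots\})$ and takes the limit of the norms.
In this note we show that the same recipe produces the boundary quotient of any product system $X$ over a submonoid $P$ of a discrete group $G$.
Taking it as the starting point leads to a direct proof of co-universality.

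\vspace{4pt}

\noindent
\textbf{Strong covariance.}
For $P = \bZ_+$, Katsura \cite{Kat07} showed that the Cuntz--Pimsner algebra is the smallest equivariant quotient of the Toeplitz algebra in which the coefficient algebra $A$ survives.
For Fowler's product systems \cite{Fow02} over quasi-lattices, a candidate was proposed by Sims--Yeend \cite{SY10}.
Carlsen--Larsen--Sims--Vittadello \cite{CLSV11} proved that its reduced version is co-universal under additional hypotheses.
Sehnem \cite{Seh19} then defined the strong covariance algebra $A \times_X P$ for any $P \subseteq G$.
Her relations are detected by the action of the fixed point algebra on certain submodules $X_F$ of the Fock space, indexed by the finite sets $F \subseteq G$.

\vspace{4pt}

\noindent
\textbf{Boundary quotients.}
The link with C*-envelopes was established by Katsoulis--Kribs \cite{KK06} for $\bZ_+$ and by Dor-On--Katsoulis \cite{DK20} for abelian lattices.
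Dor-On--Kakariadis--Katsoulis--Laca--Li \cite{DKKLL22} introduced the C*-envelope of a cosystem and the reduced algebra $A \times_{X,\la} P$, and treated right LCM semigroups.
Kakariadis \cite[Section 5]{Kak21} proved for every $P \subseteq G$, and for a class of product systems wider than Fowler's, that
\begin{equation}\label{eq:main}
\cenv(\T_\la(X)^+, G, \de) \simeq A \times_{X,\la} P,
\end{equation}
and that this algebra is terminal for the equivariant injective covariant representations.
Working with non-degenerate Fowler systems, Sehnem \cite{Seh22} identified both algebras with the ordinary C*-envelope $\cenv(\T_\la(X)^+)$.
See \cite{KP25, Par26} for later developments.

\vspace{4pt}

\noindent
\textbf{Main results.}
We reprove the theorem of \cite{Kak21} in its full generality (Theorem \ref{T:main}).
For an arbitrary element $b$ of the universal Toeplitz algebra $\T(X)$ we consider
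\[
\nu(b) := \lim_F \nor{\la_*(b)|_{X_F}},
\]
where $\la$ is the Fock representation.
The modules $X_F$ need not be invariant under $\la_*(b)$, and yet $\nu$ is a C*-seminorm.
Its kernel is the largest ideal that misses $A$, is invariant under the conditional expectation, and contains some orthogonality relations.
Both parts of the theorem come down to checking these three conditions for a given ideal.

The earlier proofs of \eqref{eq:main} pass through the structure theory of $A \times_X P$, which is imported from \cite{Seh19} in \cite{Seh22} and is redeveloped in \cite{Kak21}.
That theory involves auxiliary representations on the modules $\bigoplus_{g} X_{gF}$, a fibrewise analysis of the induced ideal, a recursion for embedding $A$, and a uniqueness theorem for the fixed point algebra.
Here one obtains an ideal of all of $\T(X)$ from the outset, and the embedding of $A$ takes a single maximal choice.
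We also make no use of constructible ideals, cores, or comparisons between Fell bundles.

\vspace{4pt}

\noindent
\textbf{Discussion of results.}
Section \ref{S:prelim} contains the definitions and the two general facts quoted for the main theorem.
These are the description of the regular representation of a Fell bundle and the existence of the C*-envelope of a cosystem.
In Section \ref{S:fock} we assign a support in $P$ to each homogeneous vector.
Such a vector belongs to $X_F$ precisely when none of the sets $gP$, $g \in F$, splits its support.
The properties of $X_F$ and $\nu$ follow from this description.
In Section \ref{S:couniv} we prove the main theorem.
We then deduce Sehnem's theorem, a norm formula, and a test for covariance.

\vspace{4pt}

\noindent
\textbf{Notes and remarks.}
The modules $X_F$ and the two properties in Proposition \ref{P:XF} are due to Sehnem \cite[Section 3]{Seh19}.
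Forms of the multiplication rule of Proposition \ref{P:mult} underlie \cite[Lemma 3.6]{Seh19}, \cite[Subsection 4.2]{Kak21} and \cite{Seh22}.
The inequality of Proposition \ref{P:Bessel} goes back to Exel \cite{Exe97}.
Sehnem applied it to the tensor algebra in \cite[Proposition 3.1]{Seh22}, as we do in Theorem \ref{T:main}, and Kakariadis applied it to the fixed point algebra acting on $X_F$ in \cite[Subsection 4.3]{Kak21}.
The idea behind Corollary \ref{C:env}, of bounding the expectation in the C*-envelope, is also from \cite{Seh22}.
Our contribution is the treatment of $X_F$ by supports, and the use of $\nu$ as a C*-seminorm on the whole Toeplitz algebra.

\section{Product systems and their operator algebras}\label{S:prelim}

Throughout, $G$ is a discrete group with unit $e$, and $P \subseteq G$ is a subsemigroup containing $e$.
Ideals are closed and two-sided, and $\otimes$ is the spatial tensor product.

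\subsection{Coactions}

A \emph{coaction} on an operator algebra $\fA$ is a completely isometric homomorphism $\de \colon \fA \to \fA \otimes \ca_{\max}(G)$ whose fibres $[\fA]_g := \{a \mid \de(a) = a \otimes u_g\}$ have dense linear span.
We then call $(\fA, G, \de)$ a \emph{cosystem}.
For a C*-algebra $C$ the fibres form a Fell bundle, and there is a conditional expectation $E_C$ onto $[C]_e$ that annihilates the other fibres.
Equivariant $*$-homomorphisms intertwine these expectations, so their kernels are invariant under them.

A \emph{C*-cover} of $\fA$ is a C*-algebra generated by a completely isometric homomorphic copy of $\fA$.
It is a \emph{C*-cover of the cosystem} if it carries a coaction extending $\de$.
We quote the following facts.
\begin{itemize}
\item[(F1)] Let $C$ be a C*-algebra with a coaction and let $\B$ be its Fell bundle.
The regular representation of $\B$ extends to a $*$-epimorphism $C \to \ca_\la(\B)$ with kernel $\{c \mid E_C(c^*c) = 0\}$, and $\ca_\la(\B)$ has a coaction for which this map is equivariant.
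See \cite[Section 3]{Exe97} and \cite[Chapters 18--19]{Exe17}.
\item[(F2)] Every cosystem has a C*-cover $\cenv(\fA, G, \de)$ onto which each of its C*-covers maps by a $*$-epimorphism fixing $\fA$ \cite[Theorem 3.8]{DKKLL22}.
\end{itemize}

An ideal $\I$ of $C$ generated by a subset of $[C]_e$ is densely spanned by homogeneous elements.
Hence $E_C(\I) \subseteq \I$, and the coaction passes to $C/\I$.
The induced map is injective because the trivial character of $G$ gives it a left inverse.

\subsection{Product systems}

Following \cite{Kak21}, a \emph{product system} $X$ over $P$ is a family of closed subspaces $X_p \subseteq \B(H)$ for which $A := X_e$ is a C*-algebra and
\[
X_p X_q \subseteq X_{pq}, \qquad X_p^* X_{pq} \subseteq X_q \qquad (p, q \in P).
\]
Abstract product systems, including Fowler's, take this form once they are identified with their Fock images.
Each $X_p$ is a C*-correspondence over $A$, with inner product $\sca{\xi, \eta} = \xi^*\eta$ and left action $\varphi_p(a)\xi = a\xi$.
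The left actions may be degenerate, and $X_p X_q$ need not span a dense subspace of $X_{pq}$.
We fix $X$ for the rest of the paper.

A \emph{representation} $t$ of $X$ consists of linear maps from the $X_p$ into a C*-algebra, with $t|_A$ a $*$-homomorphism and
\[
t(\xi_p) t(\xi_q) = t(\xi_p \xi_q), \qquad t(\xi_p)^* t(\xi_{pq}) = t(\xi_p^* \xi_{pq}).
\]
Let $\T(X) = \ca(\wt{t})$ be generated by the universal representation $\wt{t}$, and write $t_* \colon \T(X) \to \ca(t)$ for the map induced by $t$.
We call $t$ \emph{injective} if $t|_A$ is injective.
We call it \emph{equivariant} if $t(\xi_p) \mapsto t(\xi_p) \otimes u_p$ defines a coaction on $\ca(t)$.
The representation $\wt{t}$ is equivariant by universality, and $E$ will denote the expectation on $\T(X)$.
A map is \emph{canonical} if it fixes the copy of $X$.

The \emph{Fock space} is the Hilbert $A$-module $\F X := \bigoplus_{r \in P} X_r$.
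A vector in the summand $X_r$ is \emph{homogeneous of degree $r$}, and $\F_0 X$ denotes the linear span of the homogeneous vectors.
The \emph{Fock representation} is given, for $x \in X_p$ and $\xi \in X_r$, by
\[
\la(x) \xi = x\xi, \qquad
\la(x)^* \xi = \begin{cases} x^*\xi & \text{if } r \in pP, \\ 0 & \text{otherwise}. \end{cases}
\]
It is injective, so we regard $A$ as a subalgebra of $\T(X)$.
It is also equivariant, and the coaction on $\T_\la(X) := \ca(\la)$ restricts to a coaction $\de$ on the \emph{Fock tensor algebra} $\T_\la(X)^+$, the closed linear span of the $\la(X_p)$.
This is the cosystem appearing in \eqref{eq:main}.

We abbreviate $\la_*(b)\xi$ to $b\xi$ for $b \in \T(X)$ and $\xi \in \F X$.
We extend every representation linearly to $\F_0 X$, so that
\begin{equation}\label{eq:inner}
E(\wt{t}(\xi)^* \wt{t}(\xi)) = \sca{\xi, \xi} \qquad (\xi \in \F_0 X).
\end{equation}
For $x \in X_p$ we call $\wt{t}(x)$ and $\wt{t}(x)^*$ \emph{letters}, of degrees $p$ and $p^{-1}$ respectively.
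A \emph{word} is a product of letters, and its degree is the product of their degrees.
A \emph{polynomial} is a finite sum of words.
The polynomials are dense in $\T(X)$, and the words of degree $g$ densely span $[\T(X)]_g$.
Such a word maps $X_r$ into $X_{gr}$, where $X_{gr} := (0)$ if $gr \notin P$.

\subsection{Covariant representations}

Let $\JF$ be the ideal of $\T(X)$ generated by $\ker\la_* \cap [\T(X)]_e$.
An equivariant representation $t$ is \emph{covariant} if
\[
t(A) \cap t_*(\JF) = (0).
\]
Since $t(A) \subseteq [\ca(t)]_e$, this agrees with the definition in \cite[Subsection 4.1]{Kak21}.
The condition holds in particular when $t$ is \emph{Fock-covariant}, that is, when $t_*(\JF) = (0)$.

For a finite set $F \subseteq G$ and $r \in P$ put
\begin{equation}\label{eq:ideal}
I_{r^{-1}(r \vee F)} := \bigcap \big\{ \ker\varphi_s \mid s \in P, \text{ and there is } g \in F \text{ with } r \notin gP, \ rs \in gP \big\},
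\end{equation}
an empty intersection being $A$.
Sehnem's modules are the closed submodules
\[
X_F := \bigoplus_{r \in P} X_r I_{r^{-1}(r \vee F)} \subseteq \F X.
\]
They decrease as $F$ grows.
So for every $b \in \T(X)$ we may define
\[
\nor{b}_F := \sup \{ \nor{b\xi} \mid \xi \in X_F, \ \nor{\xi} \leq 1 \},
\qquad
\nu(b) := \lim_F \nor{b}_F = \inf_F \nor{b}_F.
\]

Let $\Isc$ be the ideal generated by $\Isce := \{b \in [\T(X)]_e \mid \nu(b) = 0\}$.
(In \cite{Kak21, Seh19} the action of $[\T(X)]_e$ on $X_F$ is cut down from a larger module, but it is the same action.)
The \emph{strong covariance algebra} is $A \times_X P := \T(X)/\Isc$, and $A \times_{X,\la} P$ is the reduced C*-algebra of its Fell bundle.
By (F1), the canonical $*$-epimorphism $\La \colon \T(X) \to A \times_{X,\la} P$ is equivariant and
\begin{equation}\label{eq:kernel}
\ker\La = \{ b \in \T(X) \mid E(b^*b) \in \Isc \}.
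\end{equation}

\section{Strong covariance in the Fock space}\label{S:fock}

\subsection{Supports}

We keep track of the degrees that a vector can reach by right multiplication.

\begin{definition}
The \emph{support} of $\xi \in X_r$ is the set
\[
S(\xi) := \{ rs \mid s \in P, \ \xi X_s \neq (0) \} \subseteq rP.
\]
\end{definition}

If $\xi \neq 0$ then $r \in S(\xi)$, because $\xi \cdot \xi^*\xi \neq 0$.

\begin{proposition}\label{P:support}
A homogeneous vector $\xi$ lies in $X_F$ if and only if, for every $g \in F$, the set $S(\xi)$ is contained in $gP$ or disjoint from $gP$.
\end{proposition}

\begin{proof}
Let $0 \neq \xi \in X_r$.
For an ideal $I$ of $A$, an approximate unit of $I$ shows that $\xi \in X_r I$ if and only if $\xi^*\xi \in I$.
Also $\xi^*\xi \in \ker\varphi_s$ if and only if $\xi X_s = (0)$.
So by \eqref{eq:ideal}, $\xi \in X_F$ means that $S(\xi) \cap gP = \mt$ for every $g \in F$ with $r \notin gP$.
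Finally, since $r \in S(\xi) \subseteq rP$, we have $r \in gP$ exactly when $S(\xi) \subseteq gP$.
\end{proof}

\begin{proposition}\label{P:XF}
Let $F \subseteq G$ be finite.
\begin{enumerate}
\item If $w$ is a word of degree $g$, then $w X_F \subseteq X_{gF}$.
\item The left action of $A$ on $X_F$ is faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\xi$ be homogeneous.
The vector $w\xi$ is either zero or a left multiple of $\xi$ in $\B(H)$.
Thus $\xi X_s = (0)$ implies $(w\xi) X_s = (0)$, and so $S(w\xi) \subseteq g S(\xi)$.
Now apply Proposition \ref{P:support}.

(ii) By (i) the action is a $*$-representation, so it is enough to show that no non-zero $a \geq 0$ acts as zero.
Choose $r \in S(a)$ for which the set $\{g \in F \mid r \in gP\}$ has maximal cardinality, and choose $\xi \in X_r$ with $a\xi \neq 0$.
Since $\xi X_s \subseteq X_{rs}$, we have $S(a\xi) \subseteq S(a) \cap rP$.
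An element of $S(a) \cap rP$ lies in every $gP$ that contains $r$, and by maximality it lies in no other $gP$ with $g \in F$.
Hence $a\xi \in X_F$ by Proposition \ref{P:support}.
Moreover $a(a\xi) \neq 0$, as $\sca{\xi, a^2\xi} = \sca{a\xi, a\xi}$.
\end{proof}

\subsection{The multiplication rule}

Let $\J_\perp$ be the ideal of $\T(X)$ generated by the words
\begin{equation}\label{eq:perp}
\wt{t}(x)^* \wt{t}(\xi), \qquad \text{where } x \in X_p, \ \xi \in X_r \text{ and } S(\xi) \cap pP = \mt.
\end{equation}
The range of $\la(\xi)$ lies in the summands indexed by $S(\xi)$, and $\la(x)^*$ annihilates these.
So each such word $w$ lies in $\ker\la_*$.
Then $w^*w \in \ker\la_* \cap [\T(X)]_e$, and thus $w \in \JF$.
Therefore
\begin{equation}\label{eq:chain}
\J_\perp \subseteq \JF \subseteq \ker\la_*.
\end{equation}

\begin{proposition}\label{P:mult}
For every polynomial $b$ there is a finite set $F_b \subseteq G$ such that
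\[
b \, \wt{t}(\xi) \equiv \wt{t}(b\xi) \pmod{\J_\perp} \qquad \text{for all } \xi \in X_{F_b} \cap \F_0 X.
\]
\end{proposition}

\begin{proof}
By linearity we may assume that $0 \neq \xi \in X_r$.
Let $x \in X_p$.
For $b = \wt{t}(x)$ the two sides are always equal, so take $F_b = \mt$.
For $b = \wt{t}(x)^*$ take $F_b = \{p\}$.
If $r \in pP$, then the two sides are again equal.
If $r \notin pP$, then $b\xi = 0$, and $S(\xi) \cap pP = \mt$ by Proposition \ref{P:support}, so that $b\,\wt{t}(\xi) \in \J_\perp$.

Suppose that the claim holds for words $v$ and $w$, and let $g$ be the degree of $w$.
Put $F_{vw} := F_w \cup g^{-1}F_v$.
If $\xi \in X_{F_{vw}}$, then $w\xi \in X_{F_v}$ by Proposition \ref{P:XF}(i), and hence
\[
vw\,\wt{t}(\xi) \equiv v\,\wt{t}(w\xi) \equiv \wt{t}(vw\xi).
\]
This proves the claim for all words.
For a sum of words take the union of their sets.
\end{proof}

\subsection{The limit seminorm}

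We now turn to $\nu$.

\begin{proposition}\label{P:nu}
The function $\nu$ is a C*-seminorm on $\T(X)$.
For $b \in \T(X)$ and $a \in A$ it satisfies
\[
\nu(b) \leq \nor{\la_*(b)}, \qquad \nu(E(b)) \leq \nu(b), \qquad \nu(a) = \nor{a}.
\]
\end{proposition}

\begin{proof}
Clearly $\nu$ is a seminorm dominated by $\nor{\la_*(\cdot)}$, and it is isometric on $A$ by Proposition \ref{P:XF}(ii).

Let $c$ be a sum of words of degrees $g_1, \dots, g_k$.
Given $F$, put $F' := F \cup \bigcup_i g_i^{-1}F$.
Then $cX_{F'} \subseteq X_F$ by Proposition \ref{P:XF}(i), so
\[
\nu(bc) \leq \nor{bc}_{F'} \leq \nor{b}_F \nor{c}_F.
\]
Thus $\nu(bc) \leq \nu(b)\nu(c)$, and this extends to every $c \in \T(X)$ by continuity.
The Cauchy--Schwarz inequality gives $\nor{b}_F^2 \leq \nor{b^*b}_F$, whence
\[
\nu(b)^2 \leq \nu(b^*b) \leq \nu(b^*)\nu(b).
\]
By symmetry $\nu(b^*) = \nu(b)$, and the C*-identity follows.

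For $\xi \in X_r$, the vector $E(b)\xi$ is the $r$-th coordinate of $b\xi$, as one checks on words.
By Proposition \ref{P:XF}(i), the action of $[\T(X)]_e$ on $X_F$ is the direct sum of its $*$-representations on the modules $X_F \cap X_r$.
Consequently
\begin{equation}\label{eq:diag}
\nor{E(b)}_F \leq \sup \{ \nor{b\xi} \mid \xi \in X_F \text{ homogeneous}, \ \nor{\xi} \leq 1 \} \leq \nor{b}_F,
\end{equation}
and so $\nu(E(b)) \leq \nu(b)$.
\end{proof}

\section{Co-universality}\label{S:couniv}

\subsection{Admissible ideals}

The representations that we need to compare all give ideals of the following kind.

\begin{definition}
An ideal $\I$ of $\T(X)$ is \emph{admissible} if
\[
\J_\perp \subseteq \I, \qquad E(\I) \subseteq \I, \qquad \I \cap A = (0).
\]
\end{definition}

By Proposition \ref{P:nu} and \eqref{eq:chain}, the set $\N := \{ b \in \T(X) \mid \nu(b) = 0 \}$ is an admissible ideal.
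In the next statement maps are applied entrywise, and columns of vectors carry the norm of the Hilbert module $(\F X)^n$.

\begin{proposition}[Bessel inequality]\label{P:Bessel}
Let $q$ be the quotient map by an admissible ideal $\I$.
Suppose that $b \in M_n(\T(X))$ and $\xi, \eta \in (\F_0 X)^n$ satisfy $q(b\,\wt{t}(\xi)) = q(\wt{t}(\eta))$.
Then
\[
\nor{\eta} \leq \nor{q(b)} \, \nor{\xi}.
\]
\end{proposition}

\begin{proof}
In $\T(X)/\I$ we have $q(\wt{t}(\eta)^*\wt{t}(\eta)) \leq \nor{q(b)}^2 \, q(\wt{t}(\xi)^*\wt{t}(\xi))$.
As $E(\I) \subseteq \I$, the expectation $E$ induces a positive map on the quotient.
Applying it and using \eqref{eq:inner} gives $q(\sca{\eta,\eta}) \leq \nor{q(b)}^2 \, q(\sca{\xi,\xi})$.
Now take norms and use that $q$ is isometric on $A$.
\end{proof}

\begin{proposition}\label{P:largest}
The ideal $\N$ contains every admissible ideal, and $\N = \ker\La$.
\end{proposition}

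\begin{proof}
Let $q$ be the quotient map by an admissible ideal $\I$, and let $b$ be a polynomial.
By Proposition \ref{P:mult}, the Bessel inequality applies to any $\xi \in X_{F_b} \cap \F_0 X$ with $\eta = b\xi$.
These $\xi$ are dense in $X_{F_b}$, so
\begin{equation}\label{eq:key}
\nu(b) \leq \nor{b}_{F_b} \leq \nor{q(b)}.
\end{equation}
By continuity $\nu(b) \leq \nor{q(b)}$ for every $b \in \T(X)$.
Hence $\I \subseteq \N$.

If $b \in \N$, then $E(b^*b) \in \N \cap [\T(X)]_e = \Isce$.
So $\N \subseteq \ker\La$ by \eqref{eq:kernel}.
For the reverse inclusion we check that $\ker\La$ is admissible.
It contains $\N \supseteq \J_\perp$, and it is $E$-invariant since $\La$ is equivariant.
If $a \in A \cap \ker\La$, then $a^*a \in \Isc \subseteq \N$ by \eqref{eq:kernel}, and so $a = 0$.
\end{proof}

\subsection{Co-universality for product systems}

As in \cite{Kak21}, a representation is called \emph{boundary} for a class of representations if it belongs to the class and factors through each of its members.

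\begin{theorem}\label{T:main}
Suppose that $X$ is a product system over a submonoid $P$ of a discrete group $G$.
\begin{enumerate}
\item The representation of $X$ in $A \times_{X,\la} P$ is equivariant, injective and covariant.
For every representation $t$ with these three properties there is a canonical $*$-epimorphism $\ca(t) \to A \times_{X,\la} P$.
\item There is a canonical $*$-isomorphism $A \times_{X,\la} P \simeq \cenv(\T_\la(X)^+, G, \de)$.
\end{enumerate}
Thus both algebras give the boundary representation for the class of equivariant injective covariant representations of $X$.
\end{theorem}

\begin{proof}
(i) The map $\La$ is equivariant, and its kernel $\N$ contains $\JF$ and meets $A$ trivially.
This proves the first assertion.

Let $t$ be equivariant, injective and covariant, and put $\I := \ker t_* + \JF$.
This ideal contains $\J_\perp$, and it is $E$-invariant because both summands are.
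If $a \in A \cap \I$, then $t(a) \in t_*(\JF)$, so $t(a) = 0$ by covariance, and $a = 0$ by injectivity.
Thus $\I$ is admissible.
Proposition \ref{P:largest} gives $\ker t_* \subseteq \I \subseteq \ker\La$, so $\La$ factors through $t_*$.

(ii) Let $b$ be an $n \times n$ matrix with entries in $\wt{t}(\F_0 X)$.
Since $\ker\la_* \subseteq \N = \ker\La$, we have $\nor{\La(b)} \leq \nor{\la_*(b)}$.
On the other hand $b\,\wt{t}(\xi) = \wt{t}(b\xi)$ for all $\xi \in (\F_0 X)^n$, so the Bessel inequality for $\N$ gives $\nor{\la_*(b)} \leq \nor{\La(b)}$.
Hence $A \times_{X,\la} P$ is a C*-cover of $\T_\la(X)^+$.
It is a C*-cover of the cosystem because $\La$ is equivariant.
By (F2) there is a canonical $*$-epimorphism
\[
\Phi \colon A \times_{X,\la} P \longrightarrow \cenv(\T_\la(X)^+, G, \de).
\]
The map $\Phi\La$ is equivariant, is injective on $A$, and annihilates $\J_\perp$.
Its kernel is therefore admissible, and so it is contained in $\ker\La$ by Proposition \ref{P:largest}.
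Thus $\Phi$ is injective.
\end{proof}

\subsection{Applications and remarks}

The proof also computes the norm of the co-universal algebra.
For polynomials the limit defining $\nu$ is attained at a finite stage.

\begin{corollary}[Norm formula]\label{C:norm}
For every $b \in \T(X)$ we have
\[
\nor{\La(b)} = \lim_F \nor{\la_*(b)|_{X_F}}.
\]
If $b$ is a polynomial, then $\nor{\La(b)} = \nor{\la_*(b)|_{X_F}}$ for every finite $F \supseteq F_b$.
\end{corollary}

\begin{proof}
The C*-seminorm $\nu$ induces a C*-norm on the C*-algebra $\T(X)/\N$, which must be the quotient norm.
This is the first claim.
For the second, \eqref{eq:key} gives $\nu(b) \leq \nor{b}_F \leq \nor{b}_{F_b} \leq \nor{\La(b)} = \nu(b)$.
\end{proof}

Every operator algebra $\fA$ has a C*-cover $\cenv(\fA)$ onto which all of its C*-covers map by $*$-epimorphisms fixing $\fA$; see \cite{Ham79} and \cite[Proposition 4.3.5]{BL04}.
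The kernel of such a map is the \emph{\v{S}ilov ideal} of the cover.
We now recover the theorem of Sehnem \cite{Seh22}, for the product systems considered here.

\begin{corollary}[C*-envelope]\label{C:env}
There is a canonical $*$-isomorphism $\cenv(\T_\la(X)^+) \simeq A \times_{X,\la} P$.
The \v{S}ilov ideal of $\T_\la(X)^+$ in $\T_\la(X)$ is
\[
\{ T \in \T_\la(X) \mid \lim\nolimits_F \nor{T|_{X_F}} = 0 \}.
\]
\end{corollary}

\begin{proof}
Let $\pi \colon \T(X) \to \cenv(\T_\la(X)^+)$ be the canonical $*$-epimorphism.
Both claims say that $\ker\pi = \N$.
Since $A \times_{X,\la} P$ is a C*-cover, we have $\N \subseteq \ker\pi$.

For the converse, note that $\nor{\eta} \leq \nor{\la(\eta)} = \nor{\pi(\wt{t}(\eta))}$ for $\eta \in \F_0 X$, by applying $\la(\eta)$ to an approximate unit of $A = X_e$.
Let $b$ be a polynomial and let $\xi \in X_{F_b}$ be homogeneous.
Then $\nor{\wt{t}(\xi)} = \nor{\xi}$, and Proposition \ref{P:mult} gives
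\[
\nor{b\xi} \leq \nor{\pi(\wt{t}(b\xi))} = \nor{\pi(b)\pi(\wt{t}(\xi))} \leq \nor{\pi(b)} \, \nor{\xi}.
\]
By \eqref{eq:diag} we obtain $\nu(E(b)) \leq \nor{\pi(b)}$, and this extends to all $b \in \T(X)$ by continuity.
So if $\pi(b) = 0$, then $E(b^*b) \in \Isce$, and $b \in \ker\La = \N$ by \eqref{eq:kernel}.
\end{proof}

When $G$ is exact, the \v{S}ilov ideal is known to be $\la_*(\Isc)$ \cite{Kak21, Seh22}.
The description above needs no hypothesis on $G$, and it does not assert that the ideal is generated by its elements of degree $e$.

Finally, the only Fock relations that entered the proof were those in \eqref{eq:perp}.
This gives a test for covariance.

\begin{corollary}\label{C:test}
Let $t$ be an equivariant injective representation of $X$.
Suppose that $t(X_p)^* t(\xi) = (0)$ whenever $\xi$ is homogeneous and $S(\xi) \cap pP = \mt$.
Then $t$ is covariant, and so $\ca(t)$ maps canonically onto $A \times_{X,\la} P$.
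\end{corollary}

\begin{proof}
The ideal $\ker t_*$ is admissible.
Hence $\ker t_* + \JF \subseteq \N$, and $\N$ meets $A$ trivially.
\end{proof}

\begin{remark}
If all left actions are injective, then $S(\xi) = rP$ for every non-zero $\xi \in X_r$.
The test then reads $t(X_p)^* t(X_r) = (0)$ whenever $pP \cap rP = \mt$.
This case should be compared with the co-universality result in \cite{Seh22} for representations of faithful product systems that respect the empty constructible ideal.
\end{remark}

\end{document}
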